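\documentclass[aps,prd,onecolumn,groupedaddress,nofootinbib,amssymb]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Mp}{M_{\rm Pl}}

\begin{document}

\title{Optimal bounds on gravitational baryogenesis in DGP brane cosmology\\ from the primordial tensor amplitude}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the baryon asymmetry produced by gravitational baryogenesis on the normal branch of the warped DGP brane in terms of the inflationary tensor amplitude $P_T$. We use the exact Friedmann equation, allow a bulk Gauss--Bonnet term and an arbitrary baryon-violating rate, and include perturbative reheating. If the temperature stays below the cutoff $M_*$, then $|n_B/s|\le 3.15\,g_bP_T^{3/4}$ for all values of the brane parameters. If the Gauss--Bonnet term is subdominant, a radiation era also obeys $|n_B/s|\le1.59\,g_b(m_5/M_*)^2P_T^{11/12}$, where $m_5$ is the five-dimensional Planck mass. We obtain both constants in closed form and show that they are optimal. The observed asymmetry therefore requires a minimum tensor-to-scalar ratio. For $g_b=1$ it is $4\times10^{-6}$ in general and $3\times10^{-3}$ for $M_*\ge m_5$. The published DGP and Gauss--Bonnet fits with decoupling at $2\times10^{16}$~GeV are excluded.
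\end{abstract}

\maketitle

\section{Introduction}

In the DGP model \cite{DGP,Deffayet} our universe is a brane which carries its own Einstein--Hilbert term and is embedded in a five-dimensional bulk. The warped version \cite{Maeda} adds a brane tension and a bulk cosmological constant, and it contains the Randall--Sundrum (RS) model \cite{RS} as the limit of vanishing induced gravity. There are two branches, $\epsilon=\pm1$. The self-accelerating branch has a ghost \cite{Charmousis}, and we work on the normal branch, $\epsilon=-1$.

Gravitational baryogenesis \cite{Davoudiasl} is a form of spontaneous baryogenesis \cite{Cohen} driven by the operator
\be\label{op}
\frac{1}{M_*^2}\int d^4x\sqrt{-g}\,(\partial_\mu R)J^\mu ,
\ee
where $J^\mu$ is the baryon current and $M_*$ is the cutoff. In general relativity ideal radiation has $\dot R=0$, and no asymmetry results. Atazadeh \cite{Atazadeh} showed that $\dot R\neq0$ for radiation in the high energy limit of the DGP brane, and gave one choice of parameters said to reproduce the observed asymmetry.

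The mechanism has also been studied on the RS brane \cite{Koyama} and on the Gauss--Bonnet brane. For the latter, Bento {\it et al.} \cite{Bento} constrained the mass scales for decoupling in the radiation era, and Whittingham \cite{Whittingham} recently treated a general constant equation of state. These two analyses take the asymptotic regimes of the Friedmann equation one at a time and assume sudden decoupling. The idea of capping the decoupling temperature by the inflationary scale goes back to Ref.~\cite{Davoudiasl}. In four-dimensional Einstein gravity, Mandel \cite{Mandel} has combined this cap with a bound that holds for any reaction rate, and evaluated it for specified thermal histories.

On a brane the inflationary scale has no fixed cap, because the tensor spectrum depends on the same parameters as $\dot R$. Here we use this common dependence to eliminate the parameters. We prove that the final baryon to entropy ratio $Y$ obeys
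\be\label{intro}
|Y|\le C_1\Big(\frac{T_{\max}}{M_*}\Big)^2P_T^{3/4},\qquad
|Y|\le C_2\Big(\frac{M_g}{M_*}\Big)^2P_T^{11/12},
\ee
with optimal constants $C_1$ and $C_2$. Here $T_{\max}$ is the highest temperature at which baryon number is violated, and $M_g$ is a gravitational scale which in a radiation era can be taken to be $m_5$. The first inequality holds at all energies on RS, DGP and Gauss--Bonnet branes and on every combination of them. The second holds when the Gauss--Bonnet term is subdominant. Neither depends on the decoupling temperature being given or on the form of the baryon-violating rate. To our knowledge these inequalities, and the lower limits on the tensor-to-scalar ratio that they imply, are new.

In section II we put the Friedmann equation and the tensor spectrum in a common form. In section III we compute $\dot R$, prove the bounds and their optimality, and compare with observation. Section IV contains our conclusions.

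\section{The Friedmann equation and the tensor spectrum in the DGP brane world}

Up to boundary terms, the action is
\be
S=\frac{m_5^3}{2}\int d^5x\sqrt{-g_5}\,\big({\cal R}-2\Lambda_5+\alpha{\cal G}\big)+\int d^4x\sqrt{-g}\,\Big(\frac{\mu^2}{2}R-\lambda+{\cal L}_m\Big),
\ee
where ${\cal G}$ is the Gauss--Bonnet invariant, $m_5>0$, $\mu\ge0$ and $\alpha\ge0$. The bulk is $Z_2$-symmetric anti-de Sitter space of radius $1/k$, with $\beta\equiv4\alpha k^2<1$. As in Refs.~\cite{Atazadeh,Whittingham}, the brane is a flat FLRW universe without dark radiation, and the tension is tuned to cancel the four-dimensional cosmological constant, $\lambda=2m_5^3k(3-\beta)$.

We take two results from Ref.~\cite{BLIC}, where they are Eqs.~(2.13) and (5.3)--(5.5). The first is the normal-branch Friedmann equation, which we write as
\be\label{F}
\rho=3\mu^2H^2+b_1(u-k)+b_3(u^3-k^3),\qquad u=\sqrt{H^2+k^2},
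\ee
with $b_1=6m_5^3(1-\beta)$ and $b_3=16\alpha m_5^3$. The second is the tensor power generated by a de Sitter stage with Hubble rate $H$,
\be\label{P}
P(H)=\frac{2H^2}{\pi^2M_T^2},\qquad
M_T^2=\mu^2+\frac{m_5^3}{k}\Big[(1+\beta)\frac uk-(1-\beta)\frac{H^2}{k^2}\,{\rm arsinh}\frac kH\Big].
\ee
Special cases of (\ref{P}) were found earlier in Refs.~\cite{LMW,BMW,Dufaux}. At $H=0$, $M_T^2$ equals the low energy Planck mass squared, $\Mp^2=\mu^2+(1+\beta)m_5^3/k$. We denote by $H_I$ the Hubble rate when the CMB pivot scale leaves the horizon. To lowest order in slow roll the tensor amplitude is then $P_T=P(H_I)=rA_s$, where $A_s$ is the scalar amplitude.

For $\alpha=0$ and $\mu>0$, solving (\ref{F}) for $H^2$ gives the warped DGP equation used in Ref.~\cite{Atazadeh},
\be\label{DGPF}
H^2=\frac{\rho+\rho_0(1-\chi)}{3\mu^2},\qquad \chi=\sqrt{1+\frac{2\eta\rho}{\rho_0}},\qquad
\rho_0=\lambda+\frac{6m_5^6}{\mu^2},\qquad \eta=\frac{6m_5^6}{\rho_0\mu^2}.
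\ee

We now introduce variables that describe (\ref{F}) and (\ref{P}) together:
\be\label{var}
N=\frac1H\frac{d\rho}{dH}=6\mu^2+\frac{b_1}{u}+3b_3u,\qquad
A=\frac{b_1}{uN},\qquad B=\frac{3b_3u}{N},\qquad c=\frac ku .
\ee
They satisfy $A>0$, $B\ge0$, $A+B\le1$ and $0\le c<1$. The numbers $A$ and $B$ are the shares of the bulk Einstein and Gauss--Bonnet terms in $d\rho/dH$. Since $H^2=u^2(1-c^2)$, equation (\ref{F}) gives
\begin{align}
q&\equiv\frac{\rho}{H^2N}=\frac{1-A-B}{2}+\frac{A}{1+c}+\frac{B\,(1+c+c^2)}{3(1+c)},\label{q}\\
\Delta&\equiv-\frac{d\ln N}{d\ln H}=(1-c^2)(A-B).\label{Delta}
\end{align}
Using ${\rm arsinh}(k/H)={\rm artanh}\,c$, equation (\ref{P}) becomes
\be\label{MT}
6M_T^2=6\mu^2+\frac{b_1\varphi(c)}{u}+3b_3u,\qquad
\varphi(c)=\frac{c-(1-c^2)\,{\rm artanh}\,c}{c^3}=\sum_{j\ge1}\frac{2c^{2j-2}}{4j^2-1}.
\ee
The coefficients of the series are positive and sum to one. Hence $\varphi$ is increasing and $2/3\le\varphi\le2/3+c^2/3$. Each term of $M_T^2/H^2$ then decreases with $H$, so $P(H)$ is an increasing function.

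Define $\Sigma=6M_T^2/N=1-A(1-\varphi)$ and $\Pi=\pi^2P(H)/12$. Then
\be\label{Pi}
H^2=\Pi\,\Sigma\,N .
\ee
We shall need the estimates
\be\label{est}
0<q\le\frac{1+A}{2}\le1,\qquad \Sigma\le1,\qquad \Sigma\le\Big(1-\frac A3\Big)\Big(1+\frac{c^2}{2}\Big).
\ee
The first follows from $2(1+c+c^2)\le3(1+c)$. The last follows from $\Sigma\le1-A/3+Ac^2/3$ and $1-A/3\ge2/3$.

\section{Bounds on gravitational baryogenesis in DGP brane cosmology}

\subsection{The curvature source}

Let the total matter obey $\dot\rho=-3H(\rho+p)$, where $w=p/\rho$ may depend on time. We measure the decay of the trace by
\be\label{tau}
\tau=-\frac{1}{3H\rho}\frac{d}{dt}(\rho-3p)=(1+w)(1-3w)+\frac{\dot w}{H}.
\ee
From $\dot\rho=HN\dot H$ we have $\dot H=-3(\rho+p)/N=-3(1+w)qH^2$, and so
\be
R=12H^2+6\dot H=12H^2-\frac{18(\rho+p)}{N}.
\ee
Differentiating, and writing $3(\rho+p)=4\rho-(\rho-3p)$, we find
\be
\dot R=\frac{24\dot\rho}{N}-\frac6N\Big[4\dot\rho-\frac{d}{dt}(\rho-3p)\Big]+\frac{18(\rho+p)}{N}\,\frac{\dot N}{N}.
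\ee
The terms in $\dot\rho$ cancel, and $\dot N/N=3(1+w)q\Delta H$. This leaves the exact result
\be\label{Rdot}
\dot R=H^3\big[\,54(1+w)^2q^2\Delta-18\,q\,\tau\,\big].
\ee
The first term is due to the extra dimension and the second to the trace. For radiation, (\ref{Rdot}) gives $96H^3$ in the RS regime ($A=1$, $c=0$) and $-32H^3/3$ in the Gauss--Bonnet regime ($B=1$, $c=0$), in agreement with Refs.~\cite{Bento,Whittingham}. For radiation with $\alpha=0$ it gives, at all energies,
\be\label{RDGP}
\dot R=\frac{8\,m_5^3H\rho^2}{3\,(m_5^3+\mu^2u)^3}=\frac{16\,\eta^2H\rho^2}{\mu^2\rho_0\chi^3}.
\ee
The source of Ref.~\cite{Atazadeh} is the limit $\rho\gg\rho_0$, $\eta\to1$ of this expression.

\subsection{Thermal history}

We follow the asymmetry from a time $t_i$ to a time $t_f\le\infty$ after which it is conserved. As in Refs.~\cite{Atazadeh,Bento,Whittingham}, the operator (\ref{op}) is treated as a spectator, which does not alter the expansion. We make three assumptions.

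(a) The expansion satisfies $H(t_i)\le H_I$ and, for $t_i\le t\le t_f$,
\be\label{hyp}
-1\le w\le\frac13,\qquad 0\le\tau\le\frac43 .
\ee

(b) The matter includes an ideal plasma with temperature $T$ and $g_*$ degrees of freedom. Thus $T\le T_e$, where $T_e$ is defined by $\rho=\pi^2g_*T_e^4/30$. At $t_f$ the plasma carries all the energy, and its comoving entropy is $S_f$.

(c) The charge density vanishes at $t_i$ and relaxes according to
\be\label{kin}
\frac{d}{dt}(a^3n_B)=-\Gamma(t)\,a^3(n_B-n_{\rm eq}),\qquad n_{\rm eq}=-\frac{g_bT^2}{6}\,\frac{\dot R}{M_*^2},
\ee
where $a$ is the scale factor and $\Gamma(t)\ge0$ is arbitrary.

We write $Y=(a^3n_B)_{t_f}/S_f$. Later entropy production can only reduce $|Y|$. The sign of $Y$ follows that of the coefficient of (\ref{op}), so we study its magnitude.

Condition (\ref{hyp}) holds for every constant $w$ in $[-1,1/3]$, because $(1+w)(1-3w)\le4/3$. It holds for a small, slowly varying trace anomaly with $w<1/3$, for which $\tau\simeq\frac43(1-3w)$.

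It also holds throughout perturbative reheating by a pressureless inflaton fluid of width $\Gamma_\phi\le H(t_i)$. To see this, put $f=\rho_\phi/\rho$ and $x=\Gamma_\phi/H$. Then $w=(1-f)/3$ and $\tau=f(1+x/3)\ge0$, and initially $\tau\le4/3$. With a prime denoting $d/d\ln a$, we have $f'=f(1-f-x)$ and $x'=(4-f)qx\le(4-f)x$. Therefore
\be
\tau'\le\frac f3\big[(1-f)(3+2x)-x^2\big].
\ee
When $\tau=4/3$ we have $f=4/(3+x)$, and the bracket equals $-(x^3+x^2-x+3)/(3+x)<0$. So $\tau$ cannot cross $4/3$.

The solution of (\ref{kin}) is
\be\label{sol}
Y=\int_{t_i}^{t_f}\Gamma e^{-K}\,\frac{a^3n_{\rm eq}}{S_f}\,dt,\qquad K(t)=\int_t^{t_f}\Gamma\,dt' .
\ee
The weight $\Gamma e^{-K}$ is nonnegative and its integral is at most one, a fact also used in Ref.~\cite{Mandel}. Now let $s_e=2\pi^2g_*T_e^3/45$. Since $s_e\propto\rho^{3/4}$, we have $d\ln(a^3s_e)/dt=\frac34(1-3w)H\ge0$, and hence $a^3s_e\le S_f$. It follows that
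\be\label{env}
|Y|\le\sup y(t),\qquad
y\equiv\frac{|n_{\rm eq}|}{s_e}=\frac{g_b}{8}\Big(\frac{30}{\pi^2g_*}\Big)^{1/4}\frac{T^2}{M_*^2}\,\frac{|\dot R|}{\rho^{3/4}},
\ee
where the supremum is over the times at which $\Gamma>0$. For $T=T_e=T_D$, $y$ is the usual sudden decoupling estimate $15g_b|\dot R|/(4\pi^2g_*M_*^2T_D)$. The bounds on $y$ below therefore apply to that estimate as well. Finally, $w\ge-1$ gives $\dot H\le0$, so that $P(H)\le P_T$ at all times.

\subsection{A bound independent of the brane parameters}

Equations (\ref{q}) and (\ref{Pi}) give $H^4/\rho=\Pi\Sigma/q$. By (\ref{hyp}), $54(1+w)^2\le96$ and $0\le18\tau\le24$. The two terms of (\ref{Rdot}), divided by $(\Pi\rho)^{3/4}$, are therefore bounded in magnitude by
\be
X_1=96\,q^{5/4}\Sigma^{3/4}|\Delta|,\qquad X_2=24\,q^{1/4}\Sigma^{3/4}\le24 .
\ee

Suppose first that $A\ge B$. Then the two terms have opposite signs, and their sum is bounded by $\max(X_1,X_2)$. From (\ref{Delta}) and (\ref{est}),
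\be
X_1\le96\,\Big[(1-c^2)\Big(1+\frac{c^2}{2}\Big)^{3/4}\Big]\Big[A\Big(\frac{1+A}{2}\Big)^{5/4}\Big(1-\frac A3\Big)^{3/4}\Big].
\ee
The first bracket is at most one. The second increases on $0<A\le1$, because $5/(1+A)>3/(3-A)$ there. Hence $X_1\le96(2/3)^{3/4}\simeq70.8$, and this value also exceeds $X_2$.

Suppose next that $A<B$. Then $A<1/2$ and $|\Delta|\le1-2A$, so
\be
X_1\le96\,(1-2A)\Big(\frac{1+A}{2}\Big)^{5/4}\le\frac{96}{2^{5/4}}<41,
\ee
since the middle expression decreases with $A$. Thus $X_1+X_2<65$, which is again below $96(2/3)^{3/4}$.

In both cases we have shown that
\be\label{R1}
|\dot R|\le96\Big(\frac{\pi^2P(H)}{18}\Big)^{3/4}\rho^{3/4}.
\ee
Inserting this in (\ref{env}) gives our first result. {\it Under assumptions (a)--(c), for all $m_5$, $\mu$, $k$ and $\alpha$,}
\be\label{B1}
|Y|\le C_1\Big(\frac{T_{\max}}{M_*}\Big)^2P_T^{3/4},\qquad C_1=\pi g_b\Big(\frac{320}{3g_*}\Big)^{1/4}.
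\ee
The effective theory requires $T_{\max}\le M_*$, and then $|Y|\le C_1P_T^{3/4}$. No mass scale of the model remains in this inequality.

\subsection{A bound in terms of the gravitational scale}

We now assume in addition that
\be\label{sub}
4\alpha\,(2H_I^2+3k^2)\le1 .
\ee
This is equivalent to $B\le A$ for all $H\le H_I$, and it is automatic in the DGP model. Define
\be\label{Mg}
M_g=\max\Big\{m_5,\ \Big(\frac{\pi^2P_T}{2}\Big)^{1/6}\mu\Big\}.
\ee
Put $Z=HN$. Then $\rho=qHZ$ and $H^3=\Pi\Sigma Z$, which give
\be\label{Z}
\frac{H^3}{\rho^{1/4}}=(\Pi\Sigma)^{11/12}\,Z^{2/3}q^{-1/4}.
\ee
From (\ref{var}) we also have $AZ=b_1\sqrt{1-c^2}\le6m_5^3$.

The first term of (\ref{Rdot}), divided by $\Pi^{11/12}\rho^{1/4}$, is thus at most
\be\label{first}
96\,(6m_5^3)^{2/3}\Big[(1-c^2)\Big(1+\frac{c^2}{2}\Big)^{11/12}\Big]\Big[A^{1/3}\Big(\frac{1+A}{2}\Big)^{7/4}\Big(1-\frac A3\Big)^{11/12}\Big]
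\le96\Big(\frac23\Big)^{11/12}(6m_5^3)^{2/3}.
\ee
Here the first bracket is at most one, and the second increases with $A$ because $21/(1+A)>11/(3-A)$.

The second term of (\ref{Rdot}), divided by the same factor, is at most $24Z^{2/3}$ in magnitude. To bound $Z$, we use $B\le A$ and $H^3\le\Pi Z$:
\be
Z=AZ+BZ+6\mu^2H\le12m_5^3+6\mu^2(\Pi Z)^{1/3}.
\ee
Definition (\ref{Mg}) implies $(6\Pi)^{1/3}\mu^2\le M_g^2$. The ratio $\zeta=Z/(6M_g^3)$ therefore obeys $\zeta\le2+\zeta^{1/3}$, and so $\zeta<4$. Consequently
\be
24Z^{2/3}<61\,(6M_g^3)^{2/3}<96\Big(\frac23\Big)^{11/12}(6M_g^3)^{2/3}.
\ee
Since the two terms have opposite signs, we conclude that
\be\label{R2}
|\dot R|\le96\cdot6^{2/3}M_g^2\Big(\frac{\pi^2P(H)}{18}\Big)^{11/12}\rho^{1/4}.
\ee
Using $T\le T_e$ in (\ref{env}) gives our second result. {\it Under assumptions (a)--(c) and condition (\ref{sub}),}
\be\label{B2}
|Y|\le C_2\Big(\frac{M_g}{M_*}\Big)^2P_T^{11/12},\qquad
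C_2=12\cdot6^{2/3}\Big(\frac{\pi^2}{18}\Big)^{11/12}\Big(\frac{30}{\pi^2g_*}\Big)^{3/4}g_b .
\ee
For pure radiation $\tau=0$ and only (\ref{first}) is needed. In that case $M_g$ can be replaced by $m_5$ in (\ref{R2}) and (\ref{B2}), however large $\mu$ is.

\subsection{Optimality}

Take $\alpha=\mu=0$ and a radiation era that begins with $H(t_i)=H_I$. Let $k/H_I\to0$, which at fixed $P_T$ and $\Mp$ means $m_5/\Mp\to0$. At $t_i$ we then have $A=1$, $B=0$, $q\to1$, $\Delta\to1$ and $\Sigma\to2/3$, and (\ref{R1}) and (\ref{R2}) both become equalities.

Now let $\Gamma=\Gamma_0$ for a time $\delta$ after $t_i$, and $\Gamma=0$ afterwards. As $H_I\delta\to0$ and $\Gamma_0\delta\to\infty$, equation (\ref{sol}) gives $|Y|\to y(t_i)$. Hence neither $C_1$ nor $C_2$ can be lowered. Since $P_T$ is arbitrary in this construction, neither exponent can be increased. The same limit is approached by DGP branes with $\mu>0$ as $\mu\to0$. In particular, neither induced gravity nor the Gauss--Bonnet term can raise the maximum of $|Y|(M_*/T_{\max})^2$ at fixed $P_T$ above its RS value.

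For a given DGP brane ($\alpha=0$) filled with radiation, the same construction yields an exact criterion. By (\ref{RDGP}), $y\propto H\rho^{7/4}\chi^{-3}$. This increases with $H$, because $\chi^2/\rho$ decreases. As $\Gamma(t)$ and $t_i$ vary, $|Y|$ therefore takes all the values in $[0,y(H_I))$ and no others. The observed asymmetry can be produced if and only if it is smaller than $y(H_I)$, where $H_I$ is fixed by (\ref{P}).

\subsection{Rates generated by local operators}

Saturating the bounds requires a rate that switches off quickly. An operator of dimension $D$ gives instead $\Gamma\propto T^\nu$ with $\nu=2D-7$, and the bound can then be strengthened. Take $\alpha=0$, pure radiation and $t_f=\infty$, and assume only that $d\ln\Gamma/d\ln T\le\nu$ for some $\nu>2$.

For $B=0$, equation (\ref{q}) gives $q\ge1/2$, so $d\ln H/d\ln T=4q\ge2$. By (\ref{MT}), $M_T$ does not increase with $H$ when $\alpha=0$, so $d\ln P/d\ln H\ge2$. Together these give $P(H)\le P_T(T/T_i)^4$, where $T_i=T(t_i)$. Then (\ref{R2}) implies
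\be
y\le C_2\Big(\frac{m_5}{M_*}\Big)^2P_T^{11/12}\Big(\frac{T}{T_i}\Big)^{11/3}.
\ee
The ratio $G=\Gamma/H$ satisfies $d\ln G/d\ln T\le\nu-2$. Therefore $K=\int_0^TG\,dT'/T'\ge G/(\nu-2)$, and
\be
Ge^{-K}\le(\nu-2)Ke^{-K}\le\frac{\nu-2}{e}.
\ee
Since $\Gamma\,dt=G\,|d\ln T|$, integrating (\ref{sol}) gives
\be\label{B3}
|Y|\le\frac{3(\nu-2)}{11e}\,C_2\Big(\frac{m_5}{M_*}\Big)^2P_T^{11/12}.
\ee
The extra factor is about $0.10$, $0.30$ and $0.50$ for $D=5$, $6$ and $7$. We do not claim that it is optimal.

\subsection{Comparison with observation}

We take $|Y|=8.7\times10^{-11}$ and $A_s=2.1\times10^{-9}$ \cite{Planck}, and $g_*=106.75$. Then $C_1\simeq3.141\,g_b$ and $C_2\simeq1.583\,g_b$. To three significant figures or fewer, (\ref{B1}) and (\ref{B2}) become
\be\label{floor}
r\ge4.0\times10^{-6}\,g_b^{-4/3}\Big(\frac{M_*}{T_{\max}}\Big)^{8/3},\qquad
r\ge3.06\times10^{-3}\,g_b^{-12/11}\Big(\frac{M_*}{M_g}\Big)^{24/11}.
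\ee
Additional sources of tensor modes can only increase $r$.

For a definite value of $g_b$, let $J^\mu$ be the $B-L$ current of the Standard Model, with the other reactions in equilibrium. We sum over species, with weight one for a Weyl fermion and two for a complex scalar, and denote hypercharge by $Q_Y$. This gives $\sum(B-L)^2=13$, $\sum(B-L)Q_Y=8$ and $\sum Q_Y^2=11$. Hypercharge neutrality reduces the susceptibility to $(13-64/11)T^2/6=(79/11)T^2/6$. Including the sphaleron conversion factor $28/79$ \cite{Harvey}, we obtain the effective value $g_b=28/11$.

With this value, the mechanism requires $r>1.1\times10^{-6}$ whenever $T_{\max}\le M_*$. Under (\ref{sub}) it requires $r\gtrsim1.1\times10^{-3}$ if $M_*\ge M_g$, which is about the design sensitivity of LiteBIRD \cite{LiteBIRD}. If $B-L$ is violated by the dimension-five Weinberg operator in the radiation era of a DGP brane, and $M_*\ge m_5$, then (\ref{B3}) requires $r>0.013$.

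Conversely, the current limit $r<0.036$ \cite{BK} gives
\be\label{window}
T_{\max}>0.032\,g_b^{-1/2}M_*,\qquad M_*<3.1\,g_b^{1/2}M_g,\qquad M_g\le\max\{m_5,\,0.027\mu\},
\ee
where the second inequality assumes (\ref{sub}). For $g_b$ of order one, baryon violation must therefore be active within a factor of about thirty of the cutoff, and the cutoff cannot lie much above $M_g$.

Finally we test the published fits. Reference~\cite{Atazadeh} takes $T_D=2\times10^{16}$~GeV and $M_*=10^{12}$~GeV, so the temperature is far above the cutoff. That temperature is also excluded for any $M_*$. Indeed, for $\alpha=0$ we have $M_T\le\Mp$, and $u-k\le H^2/2k$ in (\ref{F}) gives $\rho\le3\Mp^2H^2$. Hence
\be
P_T\ge\frac{2\rho}{3\pi^2\Mp^4},
\ee
which for this $T_D$ and $\Mp=2.435\times10^{18}$~GeV means $r>5$.

The Gauss--Bonnet fits in Table I of Ref.~\cite{Whittingham} take $T_D=2\times10^{16}$~GeV, $M_*=\Mp$, $g_b=2$ and constant $0\le w\le1/3$. The first inequality in (\ref{floor}) shows that any such fit needs $r>0.5$, whatever the values of $k$ and $\alpha$.

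\section{Conclusions}

We have shown that on the normal branch of the DGP brane the curvature derivative which drives baryogenesis is bounded by the inflationary tensor amplitude. This leads to the inequalities (\ref{B1}) and (\ref{B2}). They hold at all energies and for every relaxation rate, and they cover reheating as well as the radiation era. The first also covers an arbitrary admissible Gauss--Bonnet coupling. Both are optimal, and both are saturated in the RS limit with instantaneous reheating and rapid decoupling. The high energy DGP regime, in which the induced term dominates, does generate an asymmetry in radiation, but it is not the most efficient regime.

The observed asymmetry thus sets the lower limits (\ref{floor}) on $r$. An upper limit $r<10^{-3}$ would exclude the mechanism for $g_b\le28/11$ on every brane that satisfies (\ref{sub}) and has $M_*\ge M_g$.

These results rest on assumptions (a)--(c) and on the spectator approximation. They do not cover a stiff era with $w>1/3$, rapid oscillations of the pressure, dark radiation or energy loss to the bulk, or several slowly relaxing charges. Nor do they address the stability of the operator (\ref{op}) once it is included in the gravitational field equations \cite{Arbuzova,Pereira}.

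\end{document}
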